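\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\fii}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{A short proof of super-exponential condensation for three maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of B\'ar\'any and K\"aenm\"aki that uncountably many homogeneous systems of three similitudes on the line have no exact overlaps, although their cylinders approach each other at any prescribed speed. The proof gives the prescribed bound from the third level on. We show that this is optimal, so the original statement, which asks for the bound at every level, needs a small correction.
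\end{abstract}

\maketitle

\section{Introduction}

The dimension of a self-similar set depends on how its pieces overlap. If the pieces are well separated, then it equals the similarity dimension by Hutchinson \cite{Hutchinson}, and if two pieces coincide exactly, then it is smaller. Hochman \cite{Hochman2014} proved that, on the line, any drop below the expected dimension forces some pieces to be super-exponentially close at all small scales. In \cite{HochmanICM}, he asked whether such condensation can occur without exact overlaps. Baker \cite{Baker1} and B\'ar\'any and K\"aenm\"aki \cite{BK} independently showed that it can, and further examples were found by Chen \cite{Chen} and Baker \cite{Baker2}. The conjecture behind the question, that only exact overlaps can cause a dimension drop, has recently been settled in preprints of OpenAI \cite{OpenAI} and of Kittle and Kogler \cite{KK}.

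The example of B\'ar\'any and K\"aenm\"aki has only three maps. Their proof analyses non-linear projections of a planar self-similar set, verifies a transversality condition numerically, and builds a Cantor set of parameters by a quantitative induction. Varj\'u \cite[Section~3]{Varju} gave a heuristic reason to expect such examples. Exact overlaps occur along curves in the parameter plane, and if these curves keep crossing each other, then one can pass from curve to curve in ever shorter steps. The heuristic leaves the existence of the crossings unproved.

We show that the crossings are easy to find. A change of sign is enough to produce one, so transversality is not needed. To rule out the degenerate case in which two curves coincide, we continue them analytically to contraction ratio zero, where a single derivative tells them apart. Baire's theorem then replaces the induction. The proof is self-contained, and its only numerical input is a few comparisons of fractions.

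We also determine the level at which the prescribed bound can start. The theorem is stated in \cite{BK} for all levels, whereas the argument there treats the sufficiently large ones. We prove that the bound can always be imposed from the third level on, and that in general it cannot be imposed from the second.

\section{Preliminaries and main results}

We work in the parameter set of \cite{BK},
\begin{equation*}
  \PP = \{(\lambda,t) : 0<\lambda<\tfrac13 \text{ and } 0<t<\lambda/(1-\lambda)\}.
\end{equation*}
To each $(\lambda,t) \in \PP$ we attach the similitudes
\begin{equation*}
  \fii_1(x) = \lambda x, \qquad \fii_2(x) = \lambda x+t, \qquad \fii_3(x) = \lambda x+1.
\end{equation*}
For a word $\iii = i_1\cdots i_n$, write $\fii_\iii = \fii_{i_1}\circ\cdots\circ\fii_{i_n}$. The separation at level $n \in \N = \{1,2,\ldots\}$ is
\begin{equation*}
  \Delta_n(\lambda,t) = \min\{|\fii_\iii(0)-\fii_\jjj(0)| : \iii,\jjj \in \{1,2,3\}^n \text{ and } \iii \ne \jjj\},
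\end{equation*}
which is a continuous function of $(\lambda,t)$. An \emph{exact overlap} is an identity $\fii_\iii = \fii_\jjj$ with $\iii \ne \jjj$. The two words then have the same length, so the set of parameters with an exact overlap is
\begin{equation*}
  \EE = \{(\lambda,t) \in \PP : \Delta_n(\lambda,t) = 0 \text{ for some } n \in \N\}.
\end{equation*}
For a sequence $\eta = (\eta_n)_{n \in \N}$ of positive real numbers, the \emph{$\eta$-condensation set} is
\begin{equation*}
  \CC_\eta = \{(\lambda,t) \in \PP : \Delta_n(\lambda,t) < \eta_n \text{ for all } n \in \N\}.
\end{equation*}
Our main result needs no assumption on the monotonicity or the decay of $\eta$.

\begin{theorem} \label{thm:main}
  For every sequence $\eta$ of positive real numbers, there are uncountably many $(\lambda,t) \in \PP\setminus\EE$ such that $\Delta_n(\lambda,t) < \eta_n$ for all $n \ge 3$. If $\eta_1 \ge \tfrac29$ and $\eta_2 \ge \tfrac1{27}$, then $\CC_\eta\setminus\EE$ is uncountable.
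\end{theorem}

In particular, for every $\eta$ there is $C \ge 1$ such that $\CC_{C\eta}\setminus\EE$ is uncountable. Dividing the three translations by $C$ gives systems without exact overlaps whose separation is below $\eta_n$ at every level $n$.

In \cite[Theorem~2.1]{BK}, the set $\CC_\eta\setminus\EE$ is asserted to be uncountable for every decreasing $\eta$ with $\frac1n\log\eta_n \to -\infty$, with no condition on the first terms. The proof there bounds $\Delta_n$ by a constant multiple of $\eta_n$ once $n$ passes a threshold, which depends on $\eta$ and is at least $5$. Theorem~\ref{thm:main} contains this conclusion. The literal assertion is false, as the next result shows.

\begin{proposition} \label{prop:sharp}
  If $(\lambda,t) \in \PP$ and $\Delta_n(\lambda,t) < (n+2)^{-3n}$ for all $n \ge 2$, then $(\lambda,t) \in \EE$.
\end{proposition}

Thus $\CC_\eta\setminus\EE$ is empty for $\eta_n = (n+2)^{-3n}$, and the range $n \ge 3$ in Theorem~\ref{thm:main} cannot be enlarged. The proposition plays no part in the proof of the theorem.

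Several of our ingredients have precedents. The description of exact overlaps by graphs of rational functions is used in \cite{BK} and by Rapaport and Varj\'u \cite{RV}, who also expand these functions at $\lambda = 0$. Lemma~\ref{lem:expansion} is the usual digit algorithm for expansions in a non-integer base, in the tradition of R\'enyi \cite{Renyi}. It takes the place of \cite[Lemmas~3.3--3.5]{BK}, where two different initial words are also used. The last step of the proof is a Baire category form of Khintchine's construction of singular vectors \cite{Khintchine}; Kleinbock, Moshchevitin, Warren, and Weiss \cite[Theorem~1.5]{KMWW} give an abstract version of that construction. Baker \cite{Baker2} used a related topological argument for systems containing two independently parametrized subsystems with exact overlaps. Such subsystems are not available here, since any two of our three maps generate a free semigroup. The main new point is the proof of Lemma~\ref{lem:crossing}, which supplies the crossings.

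\section{Crossings of overlap curves}

This section contains the proof of Theorem~\ref{thm:main}. A \emph{digit} is one of the polynomials
\begin{equation*}
  0, \quad \pm t, \quad \pm(1-t), \quad \pm1
\end{equation*}
in the variable $t$. The digits are the differences of the three translations, and hence
\begin{equation} \label{eq:delta}
  \Delta_n(\lambda,t) = \min\biggl\{\biggl|\sum_{k=0}^{n-1} d_k(t)\lambda^k\biggr| : d_0,\ldots,d_{n-1} \text{ are digits, not all zero}\biggr\}.
\end{equation}
Let $\FF_n$ be the finite set of polynomials
\begin{equation*}
  F(\lambda,t) = t+\sum_{k=1}^{n-1} d_k(t)\lambda^k,
\end{equation*}
where $d_1,\ldots,d_{n-1}$ are digits. Then $\FF_n \subset \FF_{n+1}$, and $\Delta_n \le |F|$ for all $F \in \FF_n$. The first lemma is a partial converse to this inequality. Throughout, we write
\begin{equation*}
  r_n(\lambda) = \sum_{k=n}^\infty \lambda^k = \frac{\lambda^n}{1-\lambda}.
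\end{equation*}

\begin{lemma} \label{lem:reduction}
  If $(\lambda,t) \in \PP$ and $\Delta_n(\lambda,t) < \lambda^n$, then $|F(\lambda,t)| \le \lambda^{1-n}\Delta_n(\lambda,t)$ for some $F \in \FF_n$.
\end{lemma}

\begin{proof}
  Let $d_j$ be the first non-zero digit in a sum attaining the minimum in \eqref{eq:delta}. If $d_j \ne \pm t$, then $|d_j(t)| \ge 1-t > \tfrac12 > r_1(\lambda)$. Since all digits have absolute value at most $1$, the sum then has absolute value greater than $r_{j+1}(\lambda)-\sum_{k=j+1}^{n-1}\lambda^k = r_n(\lambda) > \lambda^n$, contrary to the assumption. Hence $d_j = \pm t$, and we obtain $F$ by dividing the sum by $\pm\lambda^j$.
\end{proof}

Every $F \in \FF_n$ has the form $F(\lambda,t) = tQ(\lambda)-P(\lambda)$, where $P$ and $Q$ have degree less than $n$ and coefficients in $\{-1,0,1\}$, with $P(0) = 0$ and $Q(0) = 1$. For $|\lambda| < \tfrac13$, we therefore have
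\begin{equation} \label{eq:graph}
  \tfrac12 < Q(\lambda) < \tfrac32 \qquad\text{and}\qquad F(\lambda,t) = Q(\lambda)(t-f(\lambda)),
\end{equation}
where $f = P/Q$ is analytic on $(-\tfrac13,\tfrac13)$ and $f(0) = 0$. Let $\RR$ be the countable set of all rational functions $f$ obtained in this way from $\bigcup_n \FF_n$. By Lemma~\ref{lem:reduction}, $\EE$ is the part of $\PP$ covered by their graphs.

We look for crossings in the open set
\begin{equation*}
  U = \{(\lambda,t) \in \PP : 1-t < 2r_1(\lambda),\ |t-\lambda| < r_2(\lambda), \text{ and } |t-t\lambda| < r_2(\lambda)\}.
\end{equation*}
Writing $\Gamma_f = \{(\lambda,t) \in U : t = f(\lambda)\}$, we have
\begin{equation} \label{eq:curves}
  \EE \cap U = \bigcup_{f \in \RR} \Gamma_f.
\end{equation}
At the point $(\lambda,t) = (\tfrac13,\tfrac29)$, the condition $0 < t < r_1(\lambda)$ and the three inequalities defining $U$ read
\begin{equation*}
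  0 < \tfrac29 < \tfrac12, \qquad \tfrac79 < 1, \qquad \tfrac19 < \tfrac16, \qquad \tfrac4{27} < \tfrac16.
\end{equation*}
By continuity, $U$ contains $(\lambda,\lambda-\lambda^2)$ for all $\lambda < \tfrac13$ close enough to $\tfrac13$.

The set $U$ is chosen so that, at each of its points, zero has two expansions with different beginnings.

\begin{lemma} \label{lem:expansion}
  If $p = (\lambda_0,t_0) \in U$ and $d_1$ is either of the digits $-1$ and $-t$, then there are digits $d_2,d_3,\ldots$ such that the polynomials $F_n(\lambda,t) = t+\sum_{k=1}^{n-1} d_k(t)\lambda^k$ satisfy $|F_n(p)| < r_n(\lambda_0)$ for all $n \ge 2$.
\end{lemma}

\begin{proof}
  Abbreviate $r_n = r_n(\lambda_0)$. The case $n = 2$ is part of the definition of $U$. Since $t_0 < r_1$, $1-t_0 < 2r_1$, and $1+r_1 = r_0$, the open intervals of radius $r_1$ centered at $-1$, $-t_0$, $t_0$, and $1$ cover $(-r_0,r_0)$. If $|F_n(p)| < r_n$, then $-\lambda_0^{-n}F_n(p) \in (-r_0,r_0)$, so there is a digit $d_n$ with $|\lambda_0^{-n}F_n(p)+d_n(t_0)| < r_1$. This says that $|F_{n+1}(p)| < r_{n+1}$.
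\end{proof}

At least one of the two expansions does not vanish identically along a given curve. Altering its tail produces a change of sign, and with it a crossing.

\begin{lemma} \label{lem:crossing}
  If $f \in \RR$ and $p \in \Gamma_f$, then every neighbourhood of $p$ meets $\Gamma_f \cap \Gamma_g$ for some $g \in \RR\setminus\{f\}$.
\end{lemma}

\begin{proof}
  Write $p = (\lambda_0,f(\lambda_0))$, and let $I$ be an open interval containing $\lambda_0$ over which the graph of $f$ stays in $U$ and in the given neighbourhood. Choose $d_1 = -t$ if $f'(0) = 1$, and $d_1 = -1$ otherwise. Let $F_n$ be the polynomials given by Lemma~\ref{lem:expansion}, and put
  \begin{equation*}
    h_n(\lambda) = F_n(\lambda,f(\lambda)), \qquad h(\lambda) = \lim_{n \to \infty} h_n(\lambda) = f(\lambda)+\sum_{k=1}^\infty d_k(f(\lambda))\lambda^k.
  \end{equation*}
  We have $h = A+fB$ for power series $A$ and $B$ with coefficients in $\{-1,0,1\}$, so $h$ is analytic on $(-\tfrac13,\tfrac13)$. Since $f(0) = 0$, the choice of $d_1$ gives $h'(0) = f'(0)+d_1(0) \ne 0$. Hence $h$ does not vanish identically on $I$. Take $\lambda_1 \in I$ with $h(\lambda_1) \ne 0$, and let $\sigma \in \{-1,1\}$ be the sign of $h(\lambda_1)$.

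  Fix $n \ge 2$ so large that $\sigma h_n(\lambda_1) > r_n(\lambda_1)$. Lemma~\ref{lem:expansion} gives $\sigma h_n(\lambda_0) < r_n(\lambda_0)$, so there is $m \ge n$ with $\sigma h_n(\lambda_0) < \lambda_0^n+\cdots+\lambda_0^m$. The polynomial
  \begin{equation*}
    G(\lambda,t) = F_n(\lambda,t)-\sigma(\lambda^n+\cdots+\lambda^m)
  \end{equation*}
  belongs to $\FF_{m+1}$, and $\sigma G(\lambda,f(\lambda))$ is negative at $\lambda_0$ and positive at $\lambda_1$. By \eqref{eq:graph}, the function $g \in \RR$ associated with $G$ is such that $f-g$ takes both signs on $I$. Thus $g \ne f$, and the intermediate value theorem gives a point of $I$ at which $f$ and $g$ agree.
\end{proof}

It remains to apply Baire's theorem in a suitable space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The first claim follows from the second by changing $\eta_1$ and $\eta_2$, so assume that $\eta_1 \ge \tfrac29$ and $\eta_2 \ge \tfrac1{27}$. Fix a point $p_0 = (\lambda,t) \in U$ with $t = \lambda-\lambda^2$. Since $t-\lambda+\lambda^2$ is a polynomial in $\FF_3$, we have $\Delta_n(p_0) = 0$ for all $n \ge 3$. Moreover, $\Delta_1(p_0) \le t < \tfrac29$ and $\Delta_2(p_0) \le |t-(1-t)\lambda| = \lambda^3 < \tfrac1{27}$. We may therefore choose numbers $\theta_n$ with $\Delta_n(p_0) < \theta_n < \eta_n$ for all $n \in \N$. Define
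  \begin{equation*}
    Y = \{p \in \EE \cap U : \Delta_n(p) < \theta_n \text{ for all } n \in \N\} \qquad\text{and}\qquad Z = \overline{Y} \cap U.
  \end{equation*}
  The space $Z$ is locally compact and contains $p_0$. By the continuity of each $\Delta_n$, we have $Z \subset \CC_\eta$.

  On a curve $\Gamma_f$, all but finitely many of the functions $\Delta_n$ vanish identically. Only finitely many of the strict inequalities defining $Y$ can thus fail there, and so
  \begin{equation} \label{eq:open}
    Y \cap \Gamma_f \text{ is relatively open in } \Gamma_f \text{ for every } f \in \RR.
  \end{equation}
  In particular, by \eqref{eq:curves}, each point of $Y$ lies on an arc contained in $Y$. Hence $Z$ has no isolated points.

  We claim that, for each $f \in \RR$, the relatively closed set $Z \cap \Gamma_f$ is nowhere dense in $Z$. Let $V$ be an open set meeting $Z$; we have to find a point of $V \cap Z$ outside $\Gamma_f$. Pick $p \in V \cap Y$. If $p \notin \Gamma_f$, we are done. Otherwise, \eqref{eq:open} and Lemma~\ref{lem:crossing} give a point of $V \cap Y$ lying on $\Gamma_g$ for some $g \in \RR\setminus\{f\}$. By \eqref{eq:open} applied to $g$, the set $V \cap Y$ contains an arc of $\Gamma_g$. Distinct rational functions agree at only finitely many points, so this arc is not contained in $\Gamma_f$. The claim follows.

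  By \eqref{eq:curves}, the set $Z \cap \EE$ is meagre in $Z$. Every countable subset of $Z$ is meagre as well, since $Z$ has no isolated points. By Baire's theorem, $Z$ is not the union of two meagre sets. Hence $Z\setminus\EE$ is uncountable, and so is $\CC_\eta\setminus\EE$.
\end{proof}

\section{Condensation from the second level}

This section contains the proof of Proposition~\ref{prop:sharp}. It follows a familiar pattern, described for instance in \cite[Sections~1 and~2]{Varju}: if distinct approximants are well separated, then a sequence of very good approximants must be constant. The separation holds here because curves of level at most $1/\lambda-1$ are too simple to be crossed at $\lambda$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
  Let $N \ge 2$ be the integer with $1/(N+2) < \lambda \le 1/(N+1)$. For every $n \ge N$, the assumption gives $\Delta_n(\lambda,t) < \lambda^{3n}$. By Lemma~\ref{lem:reduction} and \eqref{eq:graph}, there is $F_n = tQ_n-P_n \in \FF_n$ such that $f_n = P_n/Q_n$ satisfies
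  \begin{equation} \label{eq:approx}
    |t-f_n(\lambda)| < 2\lambda^{2n+1}.
  \end{equation}
  We show by induction that $f_n = f_N$ for all $n \ge N$. Letting $n \to \infty$ in \eqref{eq:approx} then gives $t = f_N(\lambda)$, and hence $(\lambda,t) \in \EE$.

  Suppose that $f_n = f_N$, and consider the integer polynomial $R = P_NQ_{n+1}-P_{n+1}Q_N$. Its degree is at most $2n-1$. Since $R = Q_NQ_{n+1}(f_n-f_{n+1})$, it follows from \eqref{eq:graph} and \eqref{eq:approx} that
  \begin{equation} \label{eq:small}
    |R(\lambda)| < \tfrac94\bigl(2\lambda^{2n+1}+2\lambda^{2n+3}\bigr) < 5\lambda^{2n+1} < \lambda^{2n-1}.
  \end{equation}
  To bound the coefficients of $R$, let $d_0,\ldots,d_n$ be the digits of $F_{n+1}$, with $d_0 = t$. Then
  \begin{equation*}
    R(x) = Q_N(x)F_{n+1}(x,f_N(x)) = \sum_{k=0}^n Q_N(x)d_k(f_N(x))x^k.
  \end{equation*}
  Each factor $Q_N\cdot(d_k \circ f_N)$ is one of $0$, $\pm P_N$, $\pm(Q_N-P_N)$, and $\pm Q_N$. All of these have degree less than $N$ and coefficients in $\{-1,0,1\}$; for $Q_N-P_N$ this holds because it equals $F_N(\,\cdot\,,1)$. The coefficients of $R$ are therefore at most $N$ in absolute value.

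  If $R \ne 0$, let $x^j$ be the lowest power occurring in $R$. Since $N\lambda \le 1-\lambda$, we get
  \begin{equation*}
    |R(\lambda)| \ge \lambda^j-N\sum_{k=j+1}^{2n-1}\lambda^k \ge \lambda^j-(1-\lambda)\sum_{k=j}^{2n-2}\lambda^k = \lambda^{2n-1},
  \end{equation*}
  which contradicts \eqref{eq:small}. Thus $R = 0$, that is, $f_{n+1} = f_N$.
\end{proof}

\end{document}
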